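\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ideal}[1]{\left\langle#1\right\rangle}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\red}{\mathrm{red}}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\height}{height}
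\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Kernel vectors and configuration hypersurfaces]{Kernel vectors and singularities of configuration hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N20; Secondary 05B35, 14B05, 14M12, 81Q30}

\keywords{Configuration, matroid, connectivity, singularity, Kirchhoff, determinantal}

\begin{abstract}
A linear realization of a matroid determines a symmetric matrix of linear forms, whose determinant defines the configuration hypersurface.
Denham, Schulze and Walther proved that the submaximal minors cut out the non-smooth locus of this hypersurface with its reduced structure.
In rank at least $2$, this scheme is Cohen--Macaulay of codimension $3$ for connected matroids and integral for $3$-connected ones.

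We give a short proof of their theorem, in full and over any field.
One inequality, which bounds the connectivity function on the support of a kernel vector, replaces handle decompositions, deformation to the normal cone and the wheels-and-whirls theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Graph polynomials}

The Kirchhoff polynomial of a connected graph is the generating polynomial of its spanning trees.
Complementing the trees gives the first Symanzik polynomial, which enters the parametric form of the Feynman integral of the graph.
The singularities of these polynomials are a basic obstacle in the study of such integrals, and one would like to read off their properties from the graph.

\subsection{Configuration polynomials}

Bloch, Esnault and Kreimer treated both polynomials as instances of one construction (see \cite[\S1]{BEK06}).
Let $\KK$ be a field, $E$ a finite set and $W\subseteq\KK^E$ a linear subspace, called a \emph{configuration}.
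It carries the \emph{configuration form}
\[
Q_W(u,v):=\sum_{e\in E}x_eu_ev_e,\quad u,v\in W,
\]
whose determinant $\psi_W$ is the \emph{configuration polynomial}.
Three subschemes of $\KK^E$ arise.
The \emph{configuration hypersurface} $X_W$ is cut out by $\psi_W$, the \emph{Jacobian scheme} $\Sigma_W$ by $\psi_W$ and its partial derivatives, and the \emph{second degeneracy scheme} $\Delta_W$ by the submaximal minors of $Q_W$.

Patterson found that $\Sigma_W$ and $\Delta_W$ have the same support (see \cite[Thm.~4.1]{Pat10}).
Denham, Schulze and Walther then related the structure of these schemes to the connectivity of the matroid realized by $W$ (see \cite{DSW21}).
Later work shows that irreducible configuration hypersurfaces have rational singularities (see \cite{BW24,BMW24,CDNS25}) and constructs resolutions (see \cite{BDSW26}).
Through normality, this gives another way to bound the dimension of $\Delta_W$.
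For its reducedness and integrality, we know of no proof besides the original one.

\subsection{Summary of results}

Our purpose is a short proof of the main theorem of \cite{DSW21}.

\begin{mainthm}[Denham--Schulze--Walther]
Let $W\subseteq\KK^E$ be a configuration over any field $\KK$, with matroid $\M$.
\begin{enumerate}[(a)]
\item The scheme $X_W$ is reduced and generically smooth over $\KK$.
It is integral if $\M$ is connected and $\rk\M\ge1$.
\item The scheme $\Delta_W$ is reduced and equals the non-smooth locus $\Sigma_W^\red$ of $X_W$.
If $\ch\KK\ne2$, then $\Sigma_W$ is generically reduced.
\item If $\M$ is connected and $\rk\M\ge2$, then $\Delta_W\subseteq\KK^E$ is a Cohen--Macaulay subscheme of codimension $3$.
\item If $\M$ is $3$-connected and $\rk\M\ge2$, then $\Delta_W$ is integral.
\end{enumerate}
\end{mainthm}

Part (a) is Lemma~\ref{hyp} together with Corollary~\ref{irr}.
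Parts (b), (c) and (d) are Theorems~\ref{reduced}, \ref{CM} and \ref{integral}, respectively.
For connected $\M$, the proof also shows that the components of $\Delta_W$ are rational, and that $\Sigma_W$ has multiplicity exactly $2$ along each of them if $\ch\KK=2$ (see Remarks~\ref{rational} and \ref{two}).

\subsection{Outline of the proof}

The proof in \cite{DSW21} is an induction on the matroid.
The codimension is found by means of handle decompositions.
Reducedness requires a count of non-disconnective handles, a deformation to the normal cone and a calculation for the prism matroid.
Integrality is reduced by duality and Tutte's theorem to wheels and whirls, which need an induction of their own.

We keep the connected matroid fixed and study the kernel $N$ of $Q_W$ at a point $\pp\in\Delta_W$.
Choose $T\subseteq E$ such that the coordinates outside $T$ form a transcendence basis of the residue field of $\pp$.
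A count of parameters gives (see Lemma~\ref{support})
\begin{equation}\label{key}
\abs{T\cap\supp u}>\lambda(\supp u),\quad 0\ne u\in N,
\end{equation}
where $\lambda$ is the connectivity function of $\M$.
Since $\dim N\ge2$, we can make $u$ vanish at any prescribed element of $T$.

For connected $\M$, this forces $\abs{T}\ge3$, which is the codimension bound.
If $\abs{T}=3$, it also shows that the three coordinates in $T$ are pairwise independent on $N$ (see Proposition~\ref{codim}).
Pairwise independence has two consequences.
It makes a triangular $3\times3$ Jacobian matrix invertible, so that $\Delta_W$ is reduced at $\pp$ (see Lemma~\ref{local}), and it implies that $T$ determines $\pp$ (see Lemma~\ref{unique}).
For $3$-connected $\M$, we deduce from \eqref{key} that every triple can serve as $T$.
There is then only one generic point.

Apart from textbook algebra, the only result we quote is Kutz' theorem on symmetric matrices.
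As in \cite{DSW21}, it converts the codimension bound into Cohen--Macaulayness and excludes embedded points.
The short passage from connected to arbitrary matroids also follows \cite{DSW21}; we include its proof, and a proof of Patterson's result.

The parameter count behind \eqref{key} is a form of the dimension formula for the strata of Bloch's incidence variety.
That formula, and the parametrization of this variety by $W$ and $W^\perp$, appear in work of Bath, Denham, Schulze and Walther (see \cite{BDSW26}, in particular Prop.~3.8 and the proof of Cor.~3.9).
What we add is the comparison with a transcendence basis at a point of $\Delta_W$, and the consequences described above.
Lemma~\ref{unique} was suggested by the notion of a multiplicity-free variety (see \cite{Bri03}), but uses none of that theory.

\section{Configurations and their kernels}

In this section, we fix notation and prove inequality~\eqref{key}.
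Throughout, $W\subseteq\KK^E$ is a configuration of dimension $r$.
We write $\KK[x]$ for the polynomial ring in $x=(x_e)_{e\in E}$ and $\partial_e$ for $\partial/\partial x_e$.
For a subspace $V\subseteq\KK^E$ and a $\KK$-algebra $R$, we set $V_R:=V\otimes_\KK R\subseteq R^E$.

\subsection{Matroid connectivity}

For $S\subseteq E$, let $\pi_S\colon\KK^E\to\KK^S$ be the coordinate projection.
The matroid $\M$ of $W$ has \emph{rank function} and \emph{connectivity function}
\[
\rk(S):=\dim\pi_S(W),\quad\lambda(S):=\rk(S)+\rk(E\setminus S)-r\ge0.
\]
In particular, $\rk\M=r$.
The matroid is \emph{$k$-connected} if (see \cite[\S8.1]{Oxl11})
\begin{equation}\label{conn}
\lambda(S)\ge\min\set{k-1,\abs{S},\abs{E\setminus S}}\quad\text{for all }S\subseteq E,
\end{equation}
and \emph{connected} if it is $2$-connected.
These definitions are all the matroid theory we need.

\subsection{Configuration forms and schemes}

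Pick a basis $w^1,\dots,w^r$ of $W$ and form the column vectors $\ell_e:=(w^i_e)_i$, $e\in E$, which span $\KK^r$.
The matrix of $Q_W$ and, by the Cauchy--Binet formula, its determinant are
\begin{equation}\label{CB}
Q_W=\sum_{e\in E}x_e\cdot\ell_e\ell_e^t,\quad
\psi_W=\sum_{\substack{B\subseteq E\\\abs{B}=r}}\det\bigl((\ell_e)_{e\in B}\bigr)^2\prod_{e\in B}x_e.
\end{equation}
So $\psi_W$ is nonzero, homogeneous of degree $r$, and of degree at most $1$ in each variable.

\begin{dfn}[Configuration schemes]
Let $M_W\subseteq\KK[x]$ be the ideal of $(r-1)$-minors of $Q_W$, understood as $\KK[x]$ if $r\le1$, and set
\[
J_W:=\ideal{\psi_W}+\ideal{\partial_e\psi_W\mid e\in E}.
\]
We denote by $X_W$, $\Sigma_W$ and $\Delta_W$ the subschemes of $\Spec\KK[x]$ defined by $\ideal{\psi_W}$, $J_W$ and $M_W$, respectively.
\end{dfn}

These ideals do not depend on the basis of $W$.
By the Jacobian criterion, $\Sigma_W^\red$ is the non-smooth locus of $X_W$ over $\KK$.

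\subsection{Supports of kernel vectors}

\begin{dfn}[Kernels and cobases]\label{cobasis}
Let $\pp\in\Spec\KK[x]$.
We write $L$ for its residue field and $\xi\in L^E$ for the image of $x$.
The \emph{kernel} of $Q_W$ at $\pp$ is
\[
N_\pp:=\Bigl\{u\in W_L\Bigm|\sum_{e\in E}\xi_eu_ew_e=0\text{ for all }w\in W\Bigr\}.
\]
A \emph{cobasis} of $\pp$ is a subset $T\subseteq E$ such that $(\xi_e)_{e\in E\setminus T}$ is a transcendence basis of $L$ over $\KK$.
\end{dfn}

Cobases exist because $L=\KK(\xi)$, and each of them has size
\begin{equation}\label{size}
\abs{T}=\abs{E}-\trdeg_\KK L=\height\pp.
\end{equation}
By definition of $M_W$,
\begin{equation}\label{corank}
\pp\in\Delta_W\iff\dim_LN_\pp\ge2.
\end{equation}
In this case there is, for each $e\in E$, a nonzero $u\in N_\pp$ with $u_e=0$.

\begin{lem}[Support inequality]\label{support}
Let $T$ be a cobasis of $\pp\in\Spec\KK[x]$, and let $0\ne u\in N_\pp$ have support $S=\set{e\in E\mid u_e\ne0}$.
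Then
\[
\abs{S\cap T}>\lambda(S).
\]
\end{lem}

\begin{proof}
Let $W^\perp\subseteq\KK^E$ be the orthogonal space of $W$ for the standard pairing, and set
\[
U:=W\cap\KK^S,\quad U':=W^\perp\cap\KK^S.
\]
Then $U$ is the kernel of $\pi_{E\setminus S}$ on $W$, and $U'$ is the orthogonal space of $\pi_S(W)$ in $\KK^S$.
Hence
\[
\dim U+\dim U'=\bigl(r-\rk(E\setminus S)\bigr)+\bigl(\abs{S}-\rk(S)\bigr)=\abs{S}-\lambda(S).
\]
We have $u\in U_L$ and, by definition of $N_\pp$, also $y:=(\xi_eu_e)_{e\in E}\in U'_L$.
Expand $u$ and $y$ in $\KK$-bases of $U$ and $U'$.
After scaling $u$, and with it $y$, one coefficient of $u$ equals $1$.
The other $\abs{S}-\lambda(S)-1$ coefficients generate a field over $\KK$ which contains $\xi_e=y_e/u_e$ for all $e\in S$.
Since the $\xi_e$ with $e\in S\setminus T$ are algebraically independent,
\[
\abs{S\setminus T}\le\abs{S}-\lambda(S)-1.\qedhere
\]
\end{proof}

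\section{Configuration hypersurfaces}

In this section, we derive the Main Theorem from Lemma~\ref{support}.

\subsection{Commutative algebra}

We quote the following result from \cite[Thm.~1]{Kut74} (see also \cite{Joz78}).

\begin{thm}[Kutz]\label{kutz}
Let $R$ be a Noetherian ring and $I\ne R$ the ideal of $(r-1)$-minors of a symmetric $r\times r$ matrix over $R$, where $r\ge2$.
Then $\grade I\le3$, and $I$ is perfect if $\grade I=3$.\qed
\end{thm}

For $R=\KK[x]$, grade equals height.
If $I$ is perfect of height $3$, then $\KK[x]/I$ is Cohen--Macaulay and all its associated primes have height $3$ (see \cite[Cor.~2.1.4, Thm.~2.1.5, Prop.~1.4.16]{BH93}).

\begin{rmk}[Generically radical ideals]\label{genrad}
Call an ideal $I\subseteq\KK[x]$ \emph{generically radical} if $I_\pp=\pp_\pp$ for all primes $\pp$ minimal over $I$.
This says that $\Spec(\KK[x]/I)$ is generically reduced.
Like being radical, this property survives adjoining variables, because the minimal primes over the extended ideal are the extensions of those over $I$.
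It also survives finite intersections: a prime $\pp$ minimal over $\bigcap_jI_j$ is minimal over each $I_j$ it contains, and the other $I_j$ localize to the unit ideal.
\end{rmk}

\subsection{Non-smooth loci}

In this subsection, we prove two facts that do not involve connectivity.

\begin{lem}[Reducedness of hypersurfaces]\label{hyp}
The scheme $X_W$ is geometrically reduced and generically smooth over $\KK$.
\end{lem}

\begin{proof}
Let $f$ be an irreducible factor of $\psi_W$ and $x_e$ a variable occurring in $f$.
By \eqref{CB}, $\partial_e\psi_W$ is nonzero and free of $x_e$, hence not divisible by $f$.
Thus $f^2\nmid\psi_W$ and $\ideal{f}\notin\Sigma_W$.
The same argument applies over every extension field of $\KK$.
\end{proof}

The next statement is due to Patterson (see \cite[Thm.~4.1]{Pat10}).
We obtain it from the classical description of the adjugate matrix in corank $1$.

\begin{lem}[Equality of supports]\label{pat}
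We have $J_W\subseteq M_W$ and $\Sigma_W^\red=\Delta_W^\red$.
\end{lem}

\begin{proof}
For $r=0$ both ideals equal $\KK[x]$, so let $r\ge1$.
The entries of $\adj Q_W$ generate $M_W$.
Laplace expansion gives $\psi_W\in M_W$, and Jacobi's formula with \eqref{CB} gives
\[
\partial_e\psi_W=\ell_e^t\cdot\adj Q_W\cdot\ell_e\in M_W.
\]
Now let $\pp\in X_W\setminus\Delta_W$.
The kernel of the matrix $Q_W(\xi)$ is spanned by one vector $0\ne z\in L^r$.
The matrix $\adj Q_W(\xi)$ is nonzero and symmetric, with columns in this kernel.
It therefore equals $\gamma\cdot zz^t$ for some $\gamma\in L^*$.
Then $\partial_e\psi_W(\xi)=\gamma\cdot(\ell_e^tz)^2$, which is nonzero for some $e$ as the $\ell_e$ span $\KK^r$.
So $\pp\notin\Sigma_W$.
\end{proof}

\subsection{Frames and codimension}

In this subsection, we apply the support inequality to connected matroids.

\begin{dfn}[Frames]
A \emph{frame} of $\pp\in\Delta_W$ is a $3$-element subset $T\subseteq E$ such that no nonzero vector of $N_\pp$ vanishes at two elements of $T$.
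\end{dfn}

By \eqref{corank}, any two coordinates from a frame define an isomorphism $N_\pp\cong L^2$.

\begin{prp}[Cobases are frames]\label{codim}
Suppose that $\M$ is connected, and let $\pp\in\Delta_W$.
Then $\height\pp\ge3$.
If $\height\pp=3$, then every cobasis of $\pp$ is a frame.
\end{prp}

\begin{proof}
Let $T$ be a cobasis of $\pp$.
If $0\ne u\in N_\pp$ vanishes at some $e\in E$, then $\lambda(\supp u)\ge1$ by \eqref{conn}.
By Lemma~\ref{support}, $u$ is then nonzero at two or more elements of $T$.
By \eqref{corank}, such a $u$ exists for every $e\in E$.
So $T\ne\emptyset$, and taking $e\in T$ gives $\abs{T}\ge3$.
If $\abs{T}=3$, then no such $u$ vanishes at two elements of $T$.
Both claims follow with \eqref{size}.
\end{proof}

\begin{thm}[Cohen--Macaulayness]\label{CM}
Suppose that $\M$ is connected and $r\ge2$.
Then $\Delta_W$ is non-empty and Cohen--Macaulay, and all associated primes of $\KK[x]/M_W$ have height $3$.
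\end{thm}

\begin{proof}
The ideal $M_W$ is generated by forms of degree $r-1\ge1$, so it is proper.
Its height is at least $3$ by Proposition~\ref{codim}.
By Theorem~\ref{kutz}, it is perfect of height $3$.
\end{proof}

\begin{cor}[Integrality of hypersurfaces]\label{irr}
If $\M$ is connected and $r\ge1$, then $X_W$ is integral.
\end{cor}

\begin{proof}
Otherwise $\psi_W=fg$ with $f,g$ homogeneous of positive degree, and $J_W\subseteq\ideal{f,g}\ne\KK[x]$.
A minimal prime over $\ideal{f,g}$ has height at most $2$ by Krull's theorem, and lies in $\Delta_W$ by Lemma~\ref{pat}.
This contradicts Proposition~\ref{codim}.
\end{proof}

\subsection{Local equations and reducedness}

In this subsection, we split off the nondegenerate part of $Q_W$ near a point with a frame, and differentiate the remaining $2\times2$ block.

\begin{lem}[Local equations]\label{local}
Suppose that $\pp\in\Delta_W$ has height $3$ and a frame $T$.
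Let $R:=\KK[x]_\pp$, with maximal ideal $\mm$.
\begin{enumerate}[(a)]
\item There are $a,b,c\in R$ such that
\[
M_WR=\ideal{a,b,c}=\mm,\quad J_WR=\ideal{a,2b,b^2,c}.
\]
\item The field $L$ is separable algebraic over $F:=\KK(\xi_e\mid e\notin T)$.
In particular, $T$ is a cobasis of $\pp$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $T=\set{1,2,3}$ and $V:=\set{w\in W\mid w_1=w_2=0}$.
Since $T$ is a frame, $W_L=N_\pp\oplus V_L$ and $\dim V=r-2$.
Thus $Q_W(\xi)$ is nondegenerate on $V_L$, that is, the matrix of $Q_W$ on $V_R$ is invertible over $R$.

Choose two vectors in $W$ with first two coordinates $(1,0)$ and $(0,1)$.
Subtracting suitable elements of $V_R$ makes them $Q_W$-orthogonal to $V_R$.
This yields $u,v\in W_R$ with
\[
(u_1,u_2)=(1,0),\quad(v_1,v_2)=(0,1),\quad W_R=(Ru\oplus Rv)\perp V_R.
\]
Modulo $\mm$, the vectors $u$ and $v$ are orthogonal to $V_L$ and to $N_\pp$, so they are nonzero elements of $N_\pp$.
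As $T$ is a frame, $u_3$ and $v_3$ are units in $R$.
Set
\[
a:=Q_W(u,u),\quad b:=Q_W(u,v),\quad c:=Q_W(v,v).
\]
Ideals of minors are invariant under a change of basis over $R$.
The orthogonal decomposition therefore gives
\[
M_WR=\ideal{a,b,c}\subseteq\mm,\quad\psi_WR=\ideal{f},\quad f:=ac-b^2.
\]

Applied coordinatewise, $\partial_e$ preserves $W_R$.
The first two coordinates of $u$ and $v$ are constant, so $\partial_eu$ and $\partial_ev$ lie in $V_R$ and are orthogonal to $u$ and $v$.
The product rule now yields
\begin{equation}\label{diff}
\partial_ea=u_e^2,\quad\partial_eb=u_ev_e,\quad\partial_ec=v_e^2,\quad e\in E.
\end{equation}
In particular, the matrix
\begin{equation}\label{jac}
\frac{\partial(a,c,b)}{\partial(x_1,x_2,x_3)}=
\begin{pmatrix}
1&0&u_3^2\\
0&1&v_3^2\\
0&0&u_3v_3
\end{pmatrix}
\end{equation}
is invertible over $R$.

(a) The derivations $\partial_1,\partial_2,\partial_3$ induce $L$-linear maps $\mm/\mm^2\to L$.
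By \eqref{jac}, the classes of $a,b,c$ in $\mm/\mm^2$ are thus linearly independent.
Since $R$ is regular of dimension $3$, it follows that $\ideal{a,b,c}=\mm$.

As $\psi_W$ and $f$ differ by a unit, $J_WR$ is generated by $f$ and the elements (see \eqref{diff})
\[
\partial_ef=u_e^2\cdot c+v_e^2\cdot a-u_ev_e\cdot2b,\quad e\in E.
\]
All of these lie in $\ideal{a,2b,b^2,c}$.
Conversely, the generators $\partial_1f$, $\partial_2f$, $\partial_3f$ and $f$ show in turn that $J_WR$ contains $c$, $a$, $2b$ and $b^2$.

(b) Let $D\colon L\to L$ be an $F$-derivation.
For $g\in\set{a,b,c}$ we have $g(\xi)=0$, and hence
\[
\partial_1g(\xi)\cdot D\xi_1+\partial_2g(\xi)\cdot D\xi_2+\partial_3g(\xi)\cdot D\xi_3=0.
\]
By \eqref{jac}, $D\xi_1=D\xi_2=D\xi_3=0$, that is, $D=0$.
A finitely generated field extension without nonzero derivations is separable algebraic (see \cite[Ch.~VIII, Prop.~5.2]{Lan02}).
Since $\trdeg_\KK L=\abs{E\setminus T}$, the set $T$ is a cobasis.
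\end{proof}

The disconnected case in the next proof follows \cite[Lem.~4.15, Thm.~4.16]{DSW21}.

\begin{thm}[Reducedness]\label{reduced}
For every configuration $W$, the scheme $\Delta_W$ is reduced and equals $\Sigma_W^\red$.
The scheme $\Sigma_W$ is generically reduced provided that $\ch\KK\ne2$.
\end{thm}

\begin{proof}
By Lemma~\ref{pat}, we have to show that $M_W$ is radical, and that $J_W$ is generically radical if $\ch\KK\ne2$.

Suppose first that $\M$ is connected.
If $r\le1$, then both ideals equal $\KK[x]$.
Otherwise, Theorem~\ref{CM} and Proposition~\ref{codim} show that every associated prime $\pp$ of $\KK[x]/M_W$ has height $3$ and a frame.
By Lemma~\ref{local}.(a), $(M_W)_\pp=\pp_\pp$ for all these $\pp$, so $M_W$ is radical.
They are also the minimal primes over $J_W$, and the same lemma gives $(J_W)_\pp=\pp_\pp$ if $\ch\KK\ne2$.

Suppose now that $\M$ is disconnected.
Then $E=E_1\sqcup E_2$ with $E_1,E_2\ne\emptyset$ and $\lambda(E_1)=0$.
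Set $W_i:=\pi_{E_i}(W)$ and $\psi_i:=\psi_{W_i}$.
Comparing dimensions shows that $W=W_1\oplus W_2$, so $Q_W$ is block diagonal and $\psi_W=\psi_1\psi_2$.
Let $I$ be $M_W$ or $J_W$, and let $I_i\ni\psi_i$ be the extension to $\KK[x]$ of the corresponding ideal of $W_i$.
We claim that
\begin{equation}\label{sum}
I=\psi_1I_2+\psi_2I_1=\ideal{\psi_1,\psi_2}\cap I_1\cap I_2.
\end{equation}
The first equality comes from the block form of $Q_W$ or from the product rule, and ``$\subseteq$'' in the second is clear.
Conversely, let $g\psi_1+h\psi_2\in I_1\cap I_2$.
Then $g\psi_1\in I_2$.
Since $\psi_1\ne0$ and the generators of $I_2$ involve disjoint sets of variables, $\psi_1$ is a non-zerodivisor modulo $I_2$.
Thus $g\in I_2$, and likewise $h\in I_1$, which proves \eqref{sum}.

The ideal $\ideal{\psi_1,\psi_2}$ is radical, because it defines the product $X_{W_1}\times X_{W_2}$ of geometrically reduced schemes (see Lemma~\ref{hyp}).
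The theorem follows from \eqref{sum} and Remark~\ref{genrad} by induction on $\abs{E}$.
\end{proof}

\begin{rmk}[Characteristic $2$]\label{two}
Let $\M$ be connected and $\ch\KK=2$.
At every generic point of $\Sigma_W$, Lemma~\ref{local}.(a) gives $J_WR=\ideal{a,b^2,c}$, so the local ring of $\Sigma_W$ has length $2$.
This accounts for the non-reduced generic points in \cite[Exas.~4.14, 5.1]{DSW21}.
\end{rmk}

\subsection{Exchange of cobases and integrality}

In this subsection, we show that distinct generic points of $\Delta_W$ have no cobasis in common, and that for $3$-connected matroids every triple is a cobasis.

\begin{lem}[Cobases determine generic points]\label{unique}
Suppose that $\M$ is connected and $r\ge2$.
If two generic points $\pp$ and $\pp'$ of $\Delta_W$ have a common cobasis $T$, then $\pp=\pp'$.
\end{lem}

\begin{proof}
By Theorem~\ref{CM} and Proposition~\ref{codim}, $T=\set{1,2,3}$ is a frame of both points.
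Both residue fields are algebraic over the rational function field $\KK(x_e\mid e\notin T)$.
Embed them over this field into its algebraic closure $\Omega$.
Then $\pp$ and $\pp'$ are the kernels of evaluation at points $\xi,\xi'\in\Omega^E$ which agree outside $T$.

By \eqref{corank}, there are nonzero vectors $u\in N_\pp$ and $u'\in N_{\pp'}$ with $u_2=0$ and $u'_3=0$.
Both lie in $W_\Omega$, so
\[
0=\sum_{e\in E}\xi_eu_eu'_e-\sum_{e\in E}\xi'_eu_eu'_e=(\xi_1-\xi'_1)\cdot u_1u'_1.
\]
Since $T$ is a frame, $u_1u'_1\ne0$ and hence $\xi_1=\xi'_1$.
Permuting the elements of $T$ gives $\xi=\xi'$, and so $\pp=\pp'$.
\end{proof}

\begin{thm}[Integrality]\label{integral}
If $\M$ is $3$-connected and $r\ge2$, then $\Delta_W$ is integral.
\end{thm}

\begin{proof}
By Theorems~\ref{CM} and \ref{reduced}, $\Delta_W$ is non-empty and reduced.
Let $\pp$ be any generic point; it has height $3$.
By Lemma~\ref{unique}, it is enough to show that every $3$-element subset of $E$ is a cobasis of $\pp$.

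Let $T$ be a cobasis of $\pp$, and hence a frame by Proposition~\ref{codim}.
Suppose that $0\ne u\in N_\pp$ vanishes at an element of $T$, and set $S:=\supp u$.
By Lemma~\ref{support},
\[
\lambda(S)<\abs{S\cap T}=2\le\abs{S}.
\]
Then \eqref{conn} with $k=3$ forces $\abs{E\setminus S}\le1$.
In other words, a nonzero kernel vector with a zero in $T$ has no other zero in $E$.

Now let $T'$ be obtained from $T$ by exchanging one element for an element of $E\setminus T$.
Every $2$-element subset of $T'$ meets $T$, so $T'$ is a frame.
By Lemma~\ref{local}.(b), it is again a cobasis.
Every $3$-element subset of $E$ is reached from $T$ by at most three such exchanges.
\end{proof}

This completes the proof of the Main Theorem.

\begin{rmk}[Rationality of components]\label{rational}
Let $\M$ be connected and $T$ a cobasis of a generic point $\pp$ of $\Delta_W$.
By Lemma~\ref{local}.(b), $L$ is finite separable over $F=\KK(\xi_e\mid e\notin T)$.
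The proof of Lemma~\ref{unique}, with $\pp'=\pp$, shows that there is only one $F$-embedding $L\to\Omega$.
Thus $L=F$, and $\pi_{E\setminus T}$ maps the component $V(\pp)$ birationally to $\KK^{E\setminus T}$.
\end{rmk}

\section{Examples}

In this section, we use Lemma~\ref{unique} to find the components of $\Delta_W$ for circuits and for the prism matroid.
A list of generic points is complete as soon as their cobases exhaust all triples.

\begin{exa}[Circuits]
Let $\abs{E}\ge3$ and $W=\set{w\in\KK^E\mid\sum_ew_e=0}$.
Then $\lambda(S)=1$ for $\emptyset\ne S\ne E$, so $\M$ is connected.
For any triple $T$, the kernel at $\pp=\ideal{x_t\mid t\in T}$ contains the plane $W_L\cap L^T$.
Hence $\pp$ is a generic point of $\Delta_W$ with cobasis $T$.
It follows that $\Delta_W$ is the reduced union of the coordinate subspaces of codimension $3$ (compare \cite[Lem.~4.24]{DSW21}).
\end{exa}

\begin{exa}[Prism matroid]
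The matroid of the graph $K_{2,3}$ is connected and has a realization with
\[
Q_W=
\begin{pmatrix}
x_1+x_2&0&0&x_1\\
0&x_3+x_4&0&x_3\\
0&0&x_5+x_6&x_5\\
x_1&x_3&x_5&x_1+x_3+x_5
\end{pmatrix}.
\]
This matrix has rank at most $2$ modulo each of the height $3$ primes
\[
\ideal{x_1+x_2,x_3+x_4,x_5+x_6},\quad
\ideal{x_1,x_2,x_3x_4(x_5+x_6)+x_5x_6(x_3+x_4)}.
\]
The cobases of the first are the $8$ triples meeting each of the pairs $\set{1,2}$, $\set{3,4}$ and $\set{5,6}$.
Those of the second are the $4$ triples containing $\set{1,2}$, and permuting the pairs gives two more primes of this kind.
Since $8+3\cdot4=\binom63$, these four primes are all the generic points of $\Delta_W$, over every field (compare \cite[Exa.~5.1]{DSW21}).
\end{exa}

\end{document}
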